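# Information divergences and likelihood ratios of strongly Rayleigh point patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rényi divergence between two Poisson point patterns equals the Tsallis divergence of their intensity measures. This article replaces the first pattern by an arbitrary strongly Rayleigh pattern, a class containing all Poisson and all Hermitian determinantal processes. The main result shows that the Kullback–Leibler divergence then exceeds the Tsallis divergence by a regularised log-determinant of the pair correlation operator, up to universal constant factors and without further hypotheses. The same quantity governs all Rényi orders below one. Further results are a finiteness criterion for every finite order, two-sided bounds for every finite order under a spectral gap, and an explicit likelihood ratio. The ground space is an arbitrary measurable space.

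**Keywords:** determinantal point process, stable polynomial, Poisson approximation, Rényi divergence, Fredholm determinant

## 1 Introduction

Poisson point patterns (PPs) are the reference against which most spatial models are tested. For Poisson laws with sigma-finite intensity measures on any measurable space, Leskelä [15] gives a likelihood ratio formula and proves that
$$R_\alpha(P_\lambda\|P_\mu)=T_\alpha(\lambda\|\mu),\qquad 0<\alpha<\infty. \tag{1.1}$$
Earlier work on Poisson pairs includes [16, 19]. The proof of (1.1) uses independence over disjoint regions, which is lost as soon as points repel each other.

The standard class of repulsive models is that of strongly Rayleigh laws [6, 17]. When $S$ is a single site, these are sums of independent Bernoulli and Poisson variables, and Bobkov, Chistyakov and Götze [4] found the exact order of the divergence of a Bernoulli sum from the Poisson law. For larger spaces, the closest published results are upper bounds:

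- The entropy inequality of [2] amounts to $\mathrm{KL}(P\|P_\lambda)\le\lambda(S)$.
- Independent points are treated in total variation in [18], and determinantal processes by Stein's method in [8].
- Spectral bounds on the $\chi^2$-divergence between independent and i.i.d. points appear in [12].

### 1.1 Main contributions

Theorem 3.1 extends the Kullback–Leibler case of (1.1) to every strongly Rayleigh law $P$. It determines the correction term up to universal factors, however large that term is, in terms of the first two moment measures of $P$. Theorem 3.2 treats all Rényi orders, and Theorem 4.1 extends the likelihood ratio formula. The Poisson results of [15] are used as inputs and correspond to a vanishing correction.

Several ideas are borrowed. Revealing points at random times is a localisation scheme [7, 14]. Spectral barrier potentials come from [3], the scaling argument for coefficients from [11], and the $L^2$ expansion from [20]. Inequality (6.2) is a form of entropic independence [1], and the moment estimate is in the spirit of [13].

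### 1.2 Outline

Section 2 fixes notation. Sections 3 and 4 state the results on divergences and likelihood ratios, and Section 5 gives examples. Section 6 contains the proofs, and Section 7 discusses what remains open.

## 2 Preliminaries

### 2.1 Divergences

PP distributions are laws on the space $N(S)$ of [15]. All intensity measures are sigma-finite, and $P_\mu$ is the Poisson law with intensity $\mu$. For densities $f,g$ of $\lambda,\mu$, the Tsallis divergence is
$$T_\alpha(\lambda\|\mu)=\int\frac{\alpha f+(1-\alpha)g-f^\alpha g^{1-\alpha}}{1-\alpha},\qquad T_1(\lambda\|\mu)=\int\Big(f\log\frac fg+g-f\Big).$$
By [15], $P_\lambda\ll P_\mu$ if and only if $\lambda\ll\mu$ and $T_{1/2}(\lambda\|\mu)<\infty$.

We use the following facts from [10]. The Rényi divergence $R_\alpha$, with $R_1=\mathrm{KL}$, increases with $\alpha$ and obeys data processing. It is lower semicontinuous, and continuous along increasing sigma-algebras. For $\alpha<1$ it is infinite exactly for singular pairs, it satisfies $R_\alpha\ge\alpha R_{1/2}$, and
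$$R_\alpha(P\|P')=\inf_Q\Big\{\tfrac{\alpha}{1-\alpha}\mathrm{KL}(Q\|P)+\mathrm{KL}(Q\|P')\Big\}.\tag{2.1}$$

### 2.2 Strongly Rayleigh PPs

A polynomial is *stable* if it does not vanish when all variables have positive imaginary part. A PP distribution $P$ with intensity $\lambda$ is *strongly Rayleigh* if, for all disjoint $B_1,\dots,B_d$ of finite $\lambda$-measure, $E\prod_i z_i^{\eta(B_i)}$ is a locally uniform limit of stable probability generating polynomials [17].

Lemma 6.1, applied to such count vectors, has two consequences. First, the factorial moment measures of $P$ have densities $g_n\in[0,1]$ with respect to $\lambda^{\otimes n}$. Second, the kernel $a=1-g_2$ satisfies $\int a(x,y)\lambda(dy)\le1$ and defines an operator $0\preceq A\preceq I$ on $L^2(\lambda)$.

### 2.3 A regularised determinant

For $M\succeq0$ let
$$F(M)=\sum_{k\ge2}\frac{\operatorname{tr}M^k}{k}\in[0,\infty],$$
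which equals $-\log\det_2(I-M)$ when finite. Define
$$\Delta=\iint a^2\,d\lambda\,d\lambda,\qquad \Psi=\inf_{p:S\to[0,1]}\Big\{F(\sqrt p\,A\sqrt p)+\int(1-p)\,d\lambda\Big\}.$$
Here $p$ is measurable, and may be read as the retention probability of a thinning.

Since $\Delta\le\operatorname{tr}(\sqrt pA\sqrt p)^2+2\int(1-p)\,d\lambda$ for every $p$, we have
$$\frac\Delta2\le\Psi\le F(A)\le\frac{\Delta}{2(1-\|A\|)}.\tag{2.2}$$
If $\Delta<\infty$, then $A$ has arbitrarily small norm outside a suitable set $B$ of finite measure. Taking $p=1_{B^c}$ shows that $\Psi<\infty$ if and only if $\Delta<\infty$. For a Poisson law, $\Psi=0$.

## 3 Information divergences

Throughout, $P$ is strongly Rayleigh with intensity $\lambda$, and $\mu$ is any sigma-finite measure.

**Theorem 3.1.** *There are universal constants $0<c<C<\infty$ such that*
$$T_1(\lambda\|\mu)+c\Psi\ \le\ \mathrm{KL}(P\|P_\mu)\ \le\ T_1(\lambda\|\mu)+C\Psi .$$
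*Moreover, for $0<\alpha\le1$,*
$$c\alpha\Psi\le R_\alpha(P\|P_\lambda)\le C\Psi,\qquad R_\alpha(P\|P_\mu)\ge\max\{T_\alpha(\lambda\|\mu),\,c\alpha\Psi\}.$$

**Theorem 3.2.** *Let $0<\alpha<\infty$.*

1. *If $\lambda\ll\mu$, then $R_\alpha(P\|P_\mu)<\infty$ if and only if $T_\alpha(\lambda\|\mu)+\Delta<\infty$.*
2. *If $\|A\|\le\kappa<1$, then $c\min(\alpha,1)\Delta\le R_\alpha(P\|P_\lambda)\le C_{\alpha,\kappa}\Delta$.*

*Proofs.* Section 6.7.

## 4 Likelihood ratios

Let $I_n$ denote the $n$-fold compensated Poisson integral under $P_\lambda$. With $g_0=1$, put
$$c_n(x_1,\dots,x_n)=\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}g_{|J|}(x_J).$$
Thus $c_1=0$ and $c_2=-a$.

**Theorem 4.1.** *$P\ll P_\mu$ if and only if $\lambda\ll\mu$ and $T_{1/2}(\lambda\|\mu)+\Delta<\infty$. In that case*
$$\frac{dP}{dP_\mu}=\frac{dP_\lambda}{dP_\mu}\Big(1+\sum_{n\ge2}\frac{I_n(c_n)}{n!}\Big),$$
*where the first factor is the Poisson likelihood ratio of [15]. The series converges in $L^2(P_\lambda)$, and its sum has finite moments of all orders. If $T_{1/2}(\lambda\|\mu)+\Delta=\infty$, then $P\perp P_\mu$.*

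*Proof.* Section 6.7.

## 5 Applications

### 5.1 Determinantal processes

A determinantal process with a Hermitian, locally trace class kernel $0\preceq K\preceq I$ is strongly Rayleigh. Indeed, its generating functions $\det(I+\sum_i(z_i-1)K^{1/2}1_{B_i}K^{1/2})$ are limits of stable determinantal polynomials [6]. With $k(x,y)=K(x,y)/\sqrt{K(x,x)K(y,y)}$,
$$a=|k|^2,\qquad c_n=\det\big(k(x_i,x_j)1_{i\ne j}\big).$$

For example, thin the sine process with retention probability $(1+|x|)^{-\gamma}$. Then $\Delta$ is comparable to $\int(1+|x|)^{-2\gamma}dx$. All Rényi divergences of finite positive order from $P_\lambda$ are therefore finite for $\gamma>1/2$ and infinite for $\gamma\le1/2$.

### 5.2 Independent points

For a sum of independent Bernoulli($p_i$) variables, $A$ is the number $\beta=\sum p_i^2/\lambda$. Minimising over $p$ gives
$$\Psi\asymp\beta^2\Big(1+\log\frac{\max(1,\lambda)}{\max(1,\lambda(1-\beta))}\Big),$$
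which is the order found in [4].

For $n$ i.i.d. points, $\Delta=1$ and $F(A)=\infty$, whereas $\Psi=\log n+O(1)$ and $\mathrm{KL}(P\|P_\lambda)=\frac12\log n+O(1)$. Hence neither $\Delta$ nor $F(A)$ can replace $\Psi$ in Theorem 3.1, and Theorem 3.2(2) fails for $\kappa=1$.

## 6 Proofs

Until Section 6.7, $S$ is finite and $P$ has a stable generating polynomial $G$. Its mean vector is written $\ell$, or $\lambda$ when $P$ is the initial law of a process or is compared with $P_\lambda$. Sites of zero mean are omitted.

We write $v(f)=\sum_xv_xf_x$, and $\ell^{\mathbf x}=\prod_i\ell_{x_i}$ for $\mathbf x\in S^n$. A vector multiplying a matrix acts as a diagonal matrix. The constant $C$ may change from line to line.

### 6.1 Stable polynomials

Unless the result is zero, stability is preserved by differentiation, limits, real translations, nonnegative linear substitutions and taking the multiaffine part. For nonnegative coefficients it is also preserved by homogenisation. If $G$ is stable, then $\operatorname{Im}(\partial_iG/G)\le0$ when all variables lie in the upper half-plane. See [5, 6].

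The Palm law $P^z$ has generating polynomial $\partial_zG/\ell_z$, and its quantities carry the superscript $z$. Set
$$\Gamma=-\nabla^2\log G(\mathbf1),\qquad U_z=\ell_z^{-1}\partial_z\nabla^2\log G(\mathbf1),\qquad \sigma_z=\ell-\ell^z,\qquad J_z=\Gamma-\Gamma^z .$$
Differentiation gives
$$\Gamma_{xy}=\ell_x\ell_ya_{xy},\qquad \sigma_z(y)=a_{zy}\ell_y,\qquad J_z=U_z-\sigma_z\sigma_z^T.$$
The operator $A$ is represented by the matrix $\ell^{-1/2}\Gamma\ell^{-1/2}$.

**Lemma 6.1.**

1. *$2\sigma_z\sigma_z^T\preceq U_z\preceq2\operatorname{diag}\sigma_z$ and $\sum_z\ell_zU_z\preceq2\Gamma$.*
2. *$0\le a\le1$, $\sigma_z(S)\le1$, $0\preceq\Gamma\preceq\operatorname{diag}\ell$ and $\sigma_z\sigma_z^T\preceq J_z\preceq\Gamma$.*
3. *$\partial_{\mathbf x}G(\mathbf1)\le\ell^{\mathbf x}$, and $G(\mathbf1+f)\le e^{\ell(f)}$ for $f>-1$.*

*Proof.* Homogenise $G$ to $G^h$ using a variable indexed by $0$, and let $\phi_i=\partial_iG^h/G^h$. Fix a real vector $f$ with $f_0=0$, and write $G^h(w\mathbf1+f)=\prod_j(w+\theta_j)$ with real $\theta_j$. Then $G(\mathbf1+vf)=\prod_j(1+v\theta_j)$, so $\ell(f)=\sum\theta_j$ and $\Gamma(f,f)=\sum\theta_j^2$.

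The real rational function $\phi_i(w\mathbf1+f)$ vanishes at infinity and has nonpositive imaginary part in the upper half-plane. It therefore equals $\int(w+\theta)^{-1}m_i(d\theta)$ for a positive measure $m_i$, and $\sum_im_i=\sum_j\delta_{\theta_j}$. Expanding at infinity, the moments of $m_z$ of orders $0,1,2$ are
$$\ell_z,\qquad \ell_z\sigma_z(f),\qquad \ell_zU_z(f,f)/2.$$
Cauchy–Schwarz gives the lower bound on $U_z$, and summation gives $\sum\ell_zU_z\preceq2\Gamma$.

Next, $\phi_z\big(((w+f_i)^{-1})_i\big)$ has nonnegative imaginary part in the upper half-plane. Its coefficient of $1/w$ at infinity is therefore nonpositive. That coefficient is $\ell_z(U_z(f,f)/2-\sigma_z(f^2))$, which completes (1).

From $\sigma_z\sigma_z^T\preceq\operatorname{diag}\sigma_z$ we get $\sigma_z\ge0$ and $\sigma_z(S)\le1$. The rest of (2) holds because $\operatorname{diag}\ell-\Gamma$ is a covariance matrix and $\Gamma^z\succeq0$.

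For (3), iterate $\ell^z\le\ell$, and note that $\theta_j>-1$ when $f>-1$. ∎

For any law $Q$ with mean $q$, put $\mathcal E(Q)=\mathrm{KL}(Q\|P_q)$. Direct computation gives
$$\mathrm{KL}(Q\|P_\mu)=\mathcal E(Q)+T_1(q\|\mu).\tag{6.1}$$
Lemma 6.1(3) and the Donsker–Varadhan inequality for linear statistics give
$$\mathrm{KL}(Q\|P)\ge T_1(q\|\ell).\tag{6.2}$$

**Lemma 6.2.** *Let $\hat G(z)=G(\mathbf1+z)e^{-\ell(z)}$, $\mathbf x\in S^n$ and $\Gamma^\circ=(\Gamma_{x_ix_j}1_{i\ne j})$. Then*
$$(\partial_{\mathbf x}\hat G(0))^2\le\frac{n^n}{n!}\operatorname{per}\Gamma^\circ.$$

*Proof.* The function $\hat G$ is a limit of real stable polynomials. Hence the multiaffine part $u(w)$ of $\hat G(\sum_iw_ie_{x_i})$ is stable. For $s\in(0,\infty)^n$, write $u(ts)=\prod_{j\le n}(1+t\theta_j)$ with real $\theta_j$. Then $\sum\theta_j=0$ and $\sum\theta_j^2=s^T\Gamma^\circ s$. The arithmetic–geometric mean inequality gives
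$$(\partial_{\mathbf x}\hat G(0))^2\prod s_i^2\le(s^T\Gamma^\circ s/n)^n .$$
Add $\varepsilon>0$ to every entry of $\Gamma^\circ$ to get $\Gamma^\varepsilon$. Choose $s$ minimising $\frac12s^T\Gamma^\varepsilon s-\sum\log s_i$. Then $(s_i\Gamma^\varepsilon_{ij}s_j)$ is doubly stochastic, so the right side above is at most $1$.

A doubly stochastic matrix has permanent at least $n!/n^n$ [9]. Thus $1\le\frac{n^n}{n!}\operatorname{per}\Gamma^\varepsilon\prod s_i^2$. Let $\varepsilon\to0$. ∎

For $n=3$ the lemma reads
$$U_z(x,y)^2\le9\,\Gamma_{xy}\sigma_z(x)\sigma_z(y).\tag{6.3}$$

### 6.2 Revealing points

For $r\in[0,\infty)^S$, *tilting* replaces $G(z)$ by $G(e^{-sr}z)/G(e^{-sr})$. The derivatives at $s=0$ are
$$\dot\ell=-r\ell+\sum_zr_z\ell_z\sigma_z,\qquad \dot\Gamma=-r\Gamma-\Gamma r+\sum_zr_z\ell_zU_z.\tag{6.4}$$
Let $Q\ll P$ be any law, with mean $q$ and pair correlation $g^Q$, and write $g=1-a$. For a functional $\Theta(Q,P)$, tilt both laws and define
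$$\mathcal L_r\Theta=\dot\Theta+\sum_zr_zq_z\big(\Theta(Q^z,P^z)-\Theta(Q,P)\big),\qquad\mathcal L=\mathcal L_{\mathbf1}.$$
Let $W(Q,P)=E_Q\log(dP/dP_\ell)$ and $\psi(t)=t\log t-t+1$. Lemma 6.1(3) gives $W\le\ell(S)$. For $0\le a\le1$ we have $a^2/2\le\psi(1-a)\le a^2$.

**Lemma 6.3.** *We have $-\mathcal L\,\mathrm{KL}(Q\|P)=T_1(q\|\ell)$, also when $P$ is Poisson. Moreover,*
$$-\mathcal L_rW=\sum_{x,y}r_x\big[q_xq_yg^Q_{xy}\log g_{xy}+a_{xy}(q_x\ell_y+\ell_xq_y-\ell_x\ell_y)\big],$$
$$-\mathcal L_r\mathcal E(Q)=\sum_{x,y}r_xq_xq_y\psi(g^Q_{xy}).$$

*Proof.* If $\Theta=E_Qw(Q,P,\zeta)$, the definitions give
$$\mathcal L_r\Theta=E_Q\Big[\dot w+\sum_zr_z\zeta_z\big(w(Q^z,P^z,\zeta-\delta_z)-w\big)\Big].$$
For KL, we have $\dot w=q(r)-\ell(r)$, and the jump at $z$ is $\log(\ell_z/q_z)$.

For $W$, take $w=\log\partial^\zeta G(0)+\ell(S)-\zeta(\log\ell)$. By (6.4), $\dot w=\sum_{x,y}r_x\ell_xa_{xy}(\ell_y-\zeta_y)$. The jump at $z$ is $-\sigma_z(S)-\sum_y(\zeta-\delta_z)_y\log g_{zy}$. Taking expectations gives the formula.

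This computation does not use stability, and $\mathcal E(Q)=W(Q,Q)$. The last formula follows. ∎

Now sample a pattern from $Q$, and reveal its points at independent unit exponential times. Let $Q_s,P_s$ be the conditional laws of the unrevealed points under $Q$ and $P$, given the history up to time $s$. The pair $(Q_s,P_s)$ is a Markov process with generator $\mathcal L$ and at most $\deg G$ jumps. By (6.4) and Lemma 6.1, along every path
$$0\preceq\Gamma_s\preceq\Gamma_0.\tag{6.5}$$
Put $\lambda_s=e^{-s}\lambda$ and
$$\mathcal K=\mathrm{KL}(Q\|P)+\mathrm{KL}(Q\|P_\lambda),\qquad h_s=T_1(q_s\|\ell_s)+T_1(q_s\|\lambda_s)+\sum_{x,y}q_s(x)q_s(y)\psi(g^{Q_s}_{xy}).$$
Lemma 6.3, Dynkin's formula and (6.1) give
$$\int_0^\infty Eh_s\,ds\le2\mathcal K,\qquad E\,\mathrm{KL}(Q_s\|P_s)\le\mathcal K.\tag{6.6}$$
Let $u,v$ be any two of $q_s,\ell_s,\lambda_s$. Since $T_1\ge T_{1/2}$, we have $\sum(\sqrt u-\sqrt v)^2\le2h_s$. Hence, for $0<\varepsilon\le1$,
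$$\sum_x(u_x-(1+\varepsilon)v_x)_+\le4h_s/\varepsilon,\qquad u(\{u>2v\})\le Ch_s.\tag{6.7}$$

### 6.3 The upper bound

The proof is a maximum principle. Its key feature is that different sites may be revealed at different rates.

**Proposition 6.4.** *$\mathcal E(P)\le C\Psi$.*

*Proof.* Let $\varepsilon=1/200$ and $\varphi(\beta)=\varepsilon\beta^2/2+\sum_{k\ge3}\beta^k/k$. Let $\delta>0$ be a small universal constant, chosen below. For $p\in[0,2]^S$ define
$$M=\sqrt pA\sqrt p,\qquad \Lambda_x=\ell_x(1-p_x)^2,\qquad\Lambda=\sum_x\Lambda_x,\qquad\Phi(P,p)=\operatorname{tr}\varphi(M)+\delta\Lambda .$$
It suffices to prove that $Z=\mathcal E(P)-C_0\Phi(P,p)\le0$ for a universal $C_0$.

The stable laws on $S$ of degree at most $n$ form a compact set, closed under tilting and Palm conditioning. Since $0\le M_{xy}\le2\sqrt{\ell_x\ell_y}$, the matrix $M$ is continuous in $(P,p)$. So $Z$ is upper semicontinuous and attains its maximum. Fix a maximiser.

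(i) *Optimality in $p$.* We have $\|M\|<1$. Also $p\le1$, because $\operatorname{tr}\varphi(M)$ is nondecreasing in each $p_x$. Write $\varphi'=\varphi'(M)$. Differentiating in $\log p_x$ gives
$$(M\varphi')_{xx}=2\delta\ell_xp_x(1-p_x).\tag{6.8}$$
This also holds, trivially, when $p_x=0$.

(ii) *Competitors.* Let $t=p/\ell$. During a tilt use the parameter $e^{sr}t\ell(s)$, and for $P^z$ use $t\ell^z$. Both are admissible, the first for small $s$. Take $Q=P$, and define $\mathcal L_r\Phi$ with these parameters. Maximality gives
$$\mathcal L_rZ\le0\qquad\text{for all }r\ge0.\tag{6.9}$$
Put $v_z=\sqrt t\,\sigma_z$, $j_z=\sqrt tJ_z\sqrt t$ and $m_k=\operatorname{tr}M^k$. Then $M$ jumps to $M-j_z$, and
$$\dot M=-\tfrac12(rM+Mr)+\sum_z r_z\ell_z(j_z+v_zv_z^T).$$
Lemma 6.1 and $\Gamma e_z=\ell_z\sigma_z$ give
$$v_zv_z^T\preceq j_z\preceq M,\qquad\sum\ell_zj_z\preceq2M,\qquad\sum\ell_zv_zv_z^T\preceq M,\qquad\sum p_z\ell_zv_zv_z^T=M^2.$$
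The first relation implies $\|v_z\|^4\le v_z^TMv_z$. Together with (6.3), this yields
$$\operatorname{tr}j_z^2\le20\,v_z^TMv_z.\tag{6.10}$$

(iii) *Second-order terms.* Let $Y=j_z^{1/2}(I-M)^{-1}j_z^{1/2}$. Since $\varphi(\beta)=-\log(1-\beta)-\beta-\frac{1-\varepsilon}2\beta^2$,
$$\operatorname{tr}\varphi(M-j_z)-\operatorname{tr}\varphi(M)+\operatorname{tr}\varphi'j_z=\operatorname{tr}Y-\log\det(I+Y)-\tfrac{1-\varepsilon}2\operatorname{tr}j_z^2 .$$
On $[0,1)$ we have $(1-\beta)^{-1}\le1+\varepsilon+C\beta\varphi'(\beta)$. Therefore
$$\|Y\|_{\rm HS}\le(1+\varepsilon)\|j_z\|_{\rm HS}+Ck_z,\qquad k_z=\operatorname{tr}M\varphi'j_z.$$
As $\operatorname{tr}Y-\log\det(I+Y)\le\frac12\operatorname{tr}Y^2$, the remainder above is at most $3\varepsilon\operatorname{tr}j_z^2+Ck_z^2$.

From $J_z\preceq2\operatorname{diag}\sigma_z$ and (6.8) we get $k_z\le4\delta\sigma_z(1-p)$. Jensen's inequality and $\sum_z\ell_z\sigma_z\le\ell$ then give $\sum\ell_zk_z^2\le16\delta^2\Lambda$.

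For the penalty, $\ell(1-t\ell)^2$ has second derivative at most $2t$ in $\ell\in[0,1/t]$. So the corresponding remainder for $\Lambda$ is at most $\|v_z\|^2$. Altogether, for $0\le r\le1$,
$$\mathcal L_r\Phi\le\sum_zr_z\Big[-(M\varphi')_{zz}+\ell_zv_z^T\varphi'v_z-\delta\Lambda_z+3\varepsilon\ell_z\operatorname{tr}j_z^2+\delta\ell_z\|v_z\|^2\Big]+C\delta^2\Lambda.\tag{6.11}$$

(iv) *The rates $r=p$.* Put
$$D=\operatorname{tr}M(I-M)\varphi'=\varepsilon m_2+(1-\varepsilon)m_3,\qquad B=\sum_z(1-p_z)(M\varphi')_{zz}.$$
By (6.8), $B=2\delta\sum p_z\Lambda_z$. Since $M\preceq\operatorname{diag}p$, we have $B\le D$.

The first three terms of (6.11) sum to $-D+B-B/2\le-D/2$. By (6.10), the next two sum to at most $60\varepsilon m_3+\delta m_2$. Hence
$$\mathcal L_p\Phi\le(-\varepsilon/2+\delta)m_2+C\delta^2\Lambda .$$

(v) *The rates $r=\mathbf1$.* The first two terms of (6.11) have a nonpositive sum. Also $\sum\ell_z\operatorname{tr}j_z^2\le\sum\ell_z\operatorname{tr}j_zM\le2m_2$.

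Separating the sites with $p<1/2$, and using $\sigma_z(S)\le1$, gives
$$\Delta\le4m_2+8\Lambda.\tag{6.12}$$
Consequently
$$\sum\ell_z\|v_z\|^2=\operatorname{tr}\big(A^{1/2}pA^{1/2}A\big)\le\sqrt{m_2\Delta}\le5m_2+\Lambda/2.$$
Hence
$$\mathcal L_{\mathbf1}\Phi\le(6\varepsilon+5\delta)m_2-\delta\Lambda/2+C\delta^2\Lambda .$$

(vi) *Conclusion.* Take $r=p+1/24$, and use linearity in $r$. For small $\delta$, steps (iv) and (v) with (6.12) give $\mathcal L_r\Phi\le-c\Delta$ for a universal $c>0$. Lemma 6.3 gives $\mathcal L_r\mathcal E\ge-2\Delta$.

With $C_0>2/c$, inequality (6.9) forces $\Delta=0$. Then every $\theta_j$ in the proof of Lemma 6.1 vanishes, so $G\equiv1$ and $\mathcal E(P)=0$. Thus $\max Z\le0$. ∎

### 6.4 The lower bound

**Proposition 6.5.** *$\Psi\le CR_{1/2}(P\|P_\mu)$ for every $\mu$.*

*Proof.* By (6.1) and (6.2), $\mathrm{KL}(Q\|P_\lambda)\le\mathrm{KL}(Q\|P_\mu)+\mathrm{KL}(Q\|P)$. In view of (2.1), it suffices to prove $\Psi\le C\mathcal K$ for every $Q\ll P$. We use the revealing process and often suppress the time index.

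(i) *An integrated bound.* Let $d_s=\sum q_xq_ya_{xy}^2$. Lemma 6.3 gives
$$-\mathcal LW=\sum q_xq_y(g^Q_{xy}\log g_{xy}+a_{xy})-(q-\ell)^Ta(q-\ell),$$
and $a\succeq0$. Using $\log g\le-a-a^2/2$,
$$g^Q\log g+a\le-\tfrac12a^2+\tfrac32a(1-g^Q)_+\le-\tfrac14a^2+\tfrac92\psi(g^Q).$$
We have $W_0\ge-\mathcal K$ and $EW_s\le2\lambda_s(S)+4Eh_s$, and the latter bound has lower limit $0$ as $s\to\infty$. Integration gives
$$\int_0^\infty Ed_s\,ds\le C\mathcal K.\tag{6.13}$$

(ii) *Test matrices.* Fix $K\succeq0$ with diagonal entries at most $\omega$. Put $Y_s=\operatorname{tr}K\Gamma_s$ and $\|K\|^2=\sum\lambda_x\lambda_yK_{xy}^2$. By (6.4),
$$\mathcal LY=-2Y+\sum\ell_z\sigma_z^TK\sigma_z-\sum(q_z-\ell_z)\operatorname{tr}KJ_z .$$
Lemma 6.1 gives $0\le\operatorname{tr}KJ_z\le2\omega$ and $\sum\ell_z\operatorname{tr}KJ_z\le2Y$. Hence (6.7) yields, for $0<\varepsilon\le1$,
$$\mathcal LY\ge-2Y+\sum\ell_z\sigma_z^TK\sigma_z-2\varepsilon Y-8\omega h/\varepsilon.\tag{6.14}$$
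The sites outside $\{\ell\le2q,\ \ell\le2\lambda_s\}$ have $\ell$-mass at most $Ch_s$. Cauchy–Schwarz on the remaining sites gives
$$Y_s\le C\omega h_s+4e^{-s}\|K\|\sqrt{d_s}.\tag{6.15}$$

(iii) *The Hilbert–Schmidt norm.* Take $K$ to be the initial kernel $a$, and $\omega=\varepsilon=1$. Then $Y_0=\|K\|^2=\Delta$, and (6.14) gives $EY_s\ge e^{-4}\Delta-C\mathcal K$ for $s\le1$. Integrating (6.15) over $[0,1]$ gives $\Delta\le C\mathcal K+C\sqrt{\Delta\mathcal K}$. Thus $\Delta\le C\mathcal K$.

(iv) *The penalty.* Let $p$ attain $\Psi$, and put $M=\sqrt pA\sqrt p$. Then
$$\partial_{p_x}F=\big(A\sqrt p(I-M)^{-1}\sqrt pA\big)_{xx}.$$
This derivative is at least $\lambda_x$ if $p_x<1$, and at most $\lambda_x$ if $p_x>0$. The matrix $N=\sqrt pA(1-p)A\sqrt p$ satisfies $N\preceq M-M^2$. Therefore
$$\lambda(1-p)\le\operatorname{tr}N+\operatorname{tr}M(I-M)^{-1}N\le\operatorname{tr}N+\operatorname{tr}M^2=\operatorname{tr}pA^2\le\Delta .$$
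The other optimality condition reads
$$\big(M^2(I-M)^{-1}\big)_{xx}\le\lambda_xp_x.\tag{6.16}$$

(v) *Eigenvalues near one.* Fix $s\ge3$. Let $\Pi$ be the spectral projection of $M$ on $[1-e^{-4s},1)$, and let $n=n(s)$ be its rank. Take $K=\sqrt{p/\lambda}\,\Pi\sqrt{p/\lambda}$. By (6.16) we may take $\omega=4e^{-4s}$. Moreover,
$$\|K\|^2\le n,\qquad\sum\lambda_xK_{xx}\le n,\qquad Y_0\ge(1-e^{-4s})n,\qquad Y_u\le Y_0\le n,$$
where the last relation uses (6.5).

Expanding $\sum\ell_z(\sigma_z-e_z)^TK(\sigma_z-e_z)\ge0$ shows that the first two terms of (6.14) sum to at least $-\sum\ell_zK_{zz}$. By (6.7), therefore,
$$\mathcal LY_u\ge-e^{-u}n-3\varepsilon n-12\omega h_u/\varepsilon .$$
Take $\varepsilon=e^{-2s}$ and integrate over $u\in[0,s]$:
$$EY_s\ge(e^{-s}-e^{-4s}-3se^{-2s})n-Ce^{-2s}\mathcal K\ge\tfrac12e^{-s}n-Ce^{-2s}\mathcal K .$$
Comparison with (6.15) gives $n(s)\le C(Ed_s+Eh_s+e^{-s}\mathcal K)$. By (6.6), (6.13) and step (iii),
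$$F(M)\le C\operatorname{tr}M^2+4\int_3^\infty n(s)\,ds\le C\mathcal K .$$
Together with step (iv), this proves the claim. ∎

### 6.5 Higher moments

**Proposition 6.6.** *For each $\alpha>1$ there are $\varepsilon_\alpha>0$ and $C_\alpha$ with the following property. Let $B\subset S$, let $A'$ be the restriction of $A$ to $B^c$, and put $\Theta=\operatorname{tr}A'^2+\lambda(B)$. If $\|A'\|\le\varepsilon_\alpha$, then for every $\mu$*
$$R_\alpha(P\|P_\mu)\le C_\alpha\big(T_\alpha(\lambda\|\mu)+\Theta\big).$$

*Proof.* Expectations are under $P_\lambda$, and $L=dP/dP_\lambda$. Let $D_xY=Y(\cdot+\delta_x)-Y$, with iterates $D_{\mathbf x}$. Define
$$\|Y\|_t^2=\sum_n\frac{t^n}{n!}\sum_{\mathbf y\in S^n}\lambda^{\mathbf y}(ED_{\mathbf y}Y)^2 .$$
The Fock isometry [21, Ch. 18] says that $\|Y\|_1^2=EY^2$. The binomial theorem gives
$$\sum_k\frac{u^k}{k!}\sum_{\mathbf x\in S^k}\lambda^{\mathbf x}\|D_{\mathbf x}Y\|_t^2=\|Y\|_{t+u}^2.\tag{6.17}$$

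(i) *Shifted densities.* For $\mathbf x\in S^k$ let $L_{\mathbf x}=L(\cdot+\sum\delta_{x_i})$. This is $g_k(\mathbf x)\le1$ times the density of an iterated Palm law $\tilde P$. By Lemma 6.1, $\tilde\Gamma\preceq\Gamma$, and $v=\lambda-\tilde\ell$ satisfies $0\le v\le\lambda$ and $v(S)\le k$. The numbers $\lambda^{\mathbf y}ED_{\mathbf y}L_{\mathbf x}$ are $g_k(\mathbf x)$ times the derivatives at $0$ of
$$e^{-v(z)}\cdot\tilde G(\mathbf1+z)e^{-\tilde\ell(z)}.$$

Let $\|\cdot\|'_t$ be the norm with $\mathbf y$ restricted to $(B^c)^n$. By Leibniz's rule and Cauchy–Schwarz, the $t$-norm of such a product is at most the product of the $2t$-norms of its factors.

The first factor contributes $\exp(2t\sum v_x^2/\lambda_x)\le e^{2tk}$ to the squared norm. For the second, use Lemma 6.2, the bound $n^n/n!\le e^n$, and the cycle decomposition of permutations without fixed points. Its contribution is then at most $\exp F(2etA')$. So if $\|A'\|\le1/(4et)$,
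$$\|L_{\mathbf x}\|_t'^2\le\exp\big(2tk+(2et)^2\operatorname{tr}A'^2\big).$$
A difference of order $j$ is a signed sum of $2^j$ shifts. Summing over the coordinates of $\mathbf y$ that lie in $B$ therefore gives
$$\|D_{\mathbf w}L_{\mathbf x}\|_t^2\le C_t^{\,j+k}e^{C_t\Theta},\qquad\mathbf w\in S^j.\tag{6.18}$$

(ii) *Products.* For $\mathbf y\in S^n$,
$$D_{\mathbf y}(YL_{\mathbf x})=\sum_{I\cup I'=\{1,\dots,n\}}D_{\mathbf y_I}Y\,D_{\mathbf y_{I'}}L_{\mathbf x}.$$
Apply Cauchy–Schwarz to the expectations and to the $3^n$ terms. Sum over the coordinates outside $I\cap I'$ using (6.17). This gives
$$\|YL_{\mathbf x}\|_t^2\le\sum_j\frac{(3t)^j}{j!}\sum_{\mathbf w\in S^j}\lambda^{\mathbf w}\|D_{\mathbf w}Y\|_{1+3t}^2\|D_{\mathbf w}L_{\mathbf x}\|_{1+3t}^2\le C^ke^{C\Theta}\|Y\|_{t'}^2 .$$
The last step uses (6.18) and (6.17), and $C,t'$ depend only on $t$. Iterating $\lceil\alpha\rceil$ times shows that $EL_{\mathbf x}^{2\alpha}\le C_\alpha^ke^{C_\alpha\Theta}$ if $\varepsilon_\alpha$ is small enough.

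(iii) *Change of reference.* Assume $T_\alpha(\lambda\|\mu)<\infty$, and let $\nu=\lambda^\alpha\mu^{1-\alpha}$. Direct computation gives
$$R_\alpha(P\|P_\mu)=T_\alpha(\lambda\|\mu)+\tfrac1{\alpha-1}\log E_{P_\nu}L^\alpha .$$
Split $\nu=\nu'+\nu''$ with $\nu'=\min(\nu,2\lambda)$, and condition on the Poisson points of intensity $\nu''$. Cauchy–Schwarz, (1.1) and step (ii) give
$$\log E_{P_\nu}L^\alpha\le C_\alpha\big(\Theta+T_2(\nu'\|\lambda)+\nu''(S)\big).$$
Finally, termwise comparison gives $T_2(\nu'\|\lambda)+\nu''(S)\le CT_{1/2}(\nu\|\lambda)\le C_\alpha T_\alpha(\lambda\|\mu)$. ∎

### 6.6 All orders under a spectral gap

**Proposition 6.7.** *If $\alpha>1$ and $\|A\|\le\kappa<1$, then $R_\alpha(P\|P_\lambda)\le C_{\alpha,\kappa}\Delta$.*

*Proof.* By Proposition 6.6 we may assume $\Delta\ge\varepsilon_\alpha^2$. Take $Q$ proportional to $L^\alpha P_\lambda$. Then $R_\alpha=W_0-\mathrm{KL}(Q\|P)/(\alpha-1)$, so $R_\alpha\le W_0$ and $\mathcal K\le(2\alpha-1)W_0$. It suffices to show, for every $\theta\in(0,1)$, that
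$$W_0\le10\,\theta\mathcal K+C_{\theta,\kappa}(\Delta+1).\tag{6.19}$$

(i) *A bounded time interval.* Let $V=\{\lambda_s/m\le q\le m\ell\}$, with $m=m(\theta)$ so large that $2q(V^c)\le\theta h_s$. Use Lemma 6.3 with $\log g\le-a$, and discard the term $-(q1_V-\ell)^Ta(q1_V-\ell)\le0$. This gives
$$-\mathcal LW\le\sum_{x,y\in V}q_xq_y(1-g^Q_{xy})a_{xy}+2q(V^c)\le2\theta h_s+\frac1{2\theta}\sum_{x,y\in V}q_xq_ya_{xy}^2 .$$
On $V$ we have $q/\ell^2\le m^3/\lambda_s$. By (6.5), the last sum is at most $m^6e^{2s}\Delta$. Hence
$$W_0\le EW_s+4\theta\mathcal K+C_\theta e^{2s}\Delta.\tag{6.20}$$

(ii) *Decay of large eigenvalues.* Fix $\kappa<\kappa_0<\kappa_1<1$, and define $\beta$ by $1-3\beta=1/(2-\kappa_1)$. Let $b_*=\min(\kappa_0,\varepsilon_{1+1/\theta}/4)$ and $b(s)=\max(\kappa_0e^{-\beta s},b_*)$. For $f\in[-1,1]^S$ set
$$\Xi_s(f)=\Gamma_s(f,f)-b(s)\lambda_s(f^2),\qquad X_s=\max_f\Xi_s(f)\ge0 .$$
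In steps (ii) and (iii), $C$ depends only on $\kappa$.

Put $u_z=\sigma_z(f)\in[-1,1]$. Using (6.7),
$$\ell(u^2)=\Gamma(f,u)\le\tfrac12\Gamma(f,f)+\tfrac12\big(X+\kappa_1\ell(u^2)+Ch\big).$$
Thus $\ell(u^2)\le(1-3\beta)\Gamma(f,f)+X+Ch$.

The process $\Xi(f)$ jumps by $-J_z(f,f)\in[-2,0]$ at rate $q_z$. Between jumps, (6.4), the bound $\sum\ell_zJ_z\preceq2\Gamma$ and (6.7) give
$$\begin{aligned}\dot\Xi&\le-(1+\beta)\Xi-2\beta\Gamma(f,f)+\sum\ell_zJ_z(f,f)+X+Ch\\&\le-(1+\beta)\Xi+(1-\beta/2)\sum q_zJ_z(f,f)+X+Ch .\end{aligned}$$
Fix $s$, and for $v\le s$ let $\gamma_v=\frac\beta2e^{-(1+\beta)(s-v)}$. For $0\le J\le2$ we have $e^{-\gamma_vJ}-1\le-(1-\beta/2)\gamma_vJ$. Therefore
$$\exp\Big(\gamma_v\Xi_v(f)-\int_0^v\gamma_w(X_w+Ch_w)\,dw\Big)$$
is a supermartingale. Since $\Xi_0(f)\le-(\kappa_0-\kappa)\lambda(f^2)$, it follows that
$$E\exp\Big(\tfrac\beta2\big(\Xi_s(f)-Z_s+\tau\lambda(f^2)\big)\Big)\le1,\tag{6.21}$$
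where $\tau=(\kappa_0-\kappa)e^{-(1+\beta)s}$ and $Z_s=\int_0^se^{-(1+\beta)(s-w)}(X_w+Ch_w)\,dw$.

(iii) *Maximising over $f$.* Let $\rho=\tau/10$. The operator $A$ has at most $\Delta/\rho^4$ eigenvalues above $\rho^2$.

For an integer $k\ge1$, consider the shell of $f\in[-1,1]^S$ with $k-1\le\lambda(f^2)<k$. Choose at most $(3/\rho)^{\Delta/\rho^4}$ points of the shell whose projections on these eigenvectors form a $\rho\sqrt k$-net. Every $f$ in the shell then has a net point $f'$ with $\Gamma_0(f-f',f-f')\le5\rho^2k$. By (6.5),
$$\Xi_s(f)\le\Xi_s(f')+\tau k/2+1.$$
Sum (6.21) over the nets and over $k$, and apply Jensen's inequality. We obtain $EX_s\le EZ_s+C_s(\Delta+1)$, with $C_s$ locally bounded in $s$. Integrating, and using $1+\beta>1$ and (6.6),
$$\int_0^{s_1}E(X_s+h_s)\,ds\le C\mathcal K+C_{s_1}(\Delta+1).$$
The coefficient of $\mathcal K$ does not depend on $s_1$. So for any $\theta'>0$ there is a time $s$, bounded in terms of $\theta,\theta',\kappa$, with $b(s)=b_*$ and
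$$E(X_s+h_s)\le\theta'\mathcal K+C_{\theta,\theta',\kappa}(\Delta+1).\tag{6.22}$$

(iv) *The remaining points.* At this time, let $f$ maximise $\Gamma_s(f,f)-2b_*\lambda_s(f^2)$ over $[-1,1]^S$, and let $B_0=\{|f|=1\}$. The maximum is nonnegative, so $b_*\lambda_s(B_0)\le X_s$. The second-order condition gives $\Gamma_s\preceq2b_*\operatorname{diag}\lambda_s$ outside $B_0$.

Put $B=B_0\cup\{\lambda_s>2\ell_s\}$. For the law $P_s$, relations (6.5) and (6.7) give
$$\|A'\|\le4b_*,\qquad\operatorname{tr}A'^2\le4e^{2s}\Delta,\qquad\ell_s(B)\le C_{\theta,\kappa}(X_s+h_s).$$
The Donsker–Varadhan inequality and Proposition 6.6 yield
$$W_s\le\theta\,\mathrm{KL}(Q_s\|P_s)+R_{1+1/\theta}(P_s\|P_{\ell_s})\le\theta\,\mathrm{KL}(Q_s\|P_s)+C_{\theta,\kappa}(e^{2s}\Delta+X_s+h_s).$$
Choose $\theta'=\theta/C_{\theta,\kappa}$. Then (6.6), (6.20) and (6.22) give (6.19). ∎

### 6.7 Proofs of Theorems 3.1, 3.2 and 4.1

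*Finite spaces.* Propositions 6.4–6.7 and (6.2) extend to limits of stable generating polynomials, after an arbitrarily small change in $\varepsilon_\alpha$ and $\kappa$. Indeed, the laws converge in total variation and their moments converge. The quantities $R_{1/2}$ and $\Psi$ are continuous under this convergence, and $R_\alpha$ is lower semicontinuous.

*General spaces.* Let $\pi$ range over finite families of disjoint sets of finite $(\lambda+\mu)$-measure, directed by refinement and enlargement. Let $P^\pi$ be the law of the count vector. Its operator is the compression of $A$ to the corresponding step functions.

These count vectors generate the sigma-algebra of $N(S)$, and any density depends on only countably many of them. Hence
$$R_\alpha(P\|P_\mu)=\sup_\pi R_\alpha(P^\pi\|P_\mu^\pi).$$
By (1.1), the same holds for $T_\alpha$. It remains to compare $\Psi$ with $\Psi(P^\pi)$.

Given $p$ and $\pi$, refine $\pi$ so that $p$ is approximated from below, on the union of its cells, by a step function. Compression and decreasing $p$ both decrease $F$. Data processing and Proposition 6.4 therefore give $\mathcal E(P^\pi)\le C\Psi$.

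Conversely, $\Psi\le\sup_\pi\Psi(P^\pi)$. If $\Delta=\infty$, this follows from (2.2). Otherwise choose $\pi_n$ whose compressions $A_n$ converge to $A$ in Hilbert–Schmidt norm. Let $p_n$ be the optimal step functions, extended by $1$, and pass to a weak-* limit $p$. Since $A^{1/2}$ is compact,
$$A_n^{1/2}p_nA_n^{1/2}\to A^{1/2}pA^{1/2}$$
in norm. Fatou's lemma for the eigenvalues, and lower semicontinuity of $\int(1-p)\,d\lambda$, prove the claim.

*Proof of Theorem 3.1.* Taking limits in (6.1) gives $\mathrm{KL}(P\|P_\mu)=T_1(\lambda\|\mu)+\mathrm{KL}(P\|P_\lambda)$. All bounds involving $\Psi$ follow from Propositions 6.4 and 6.5, monotonicity in $\alpha$, and $R_\alpha\ge\alpha R_{1/2}$.

On a finite space and for $\alpha<1$, relations (6.1) and (6.2) show that replacing $(Q,P)$ by $(P_q,P_\lambda)$ can only decrease the expression in (2.1). Hence $R_\alpha(P\|P_\mu)\ge T_\alpha(\lambda\|\mu)$, and this passes to the limit. ∎

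*Proof of Theorem 3.2.* Part (2) follows from Theorem 3.1, (2.2) and Proposition 6.7.

Consider part (1) for $\alpha\le1$. Necessity, and the case $\alpha=1$, follow from Theorem 3.1. For $\alpha<1$, finiteness of $T_\alpha+\Delta$ gives $P\ll P_\lambda\ll P_\mu$, so $R_\alpha<\infty$.

Let $\alpha>1$. For sufficiency, choose $B$ of finite measure with $\|1_{B^c}A1_{B^c}\|<\varepsilon_\alpha$. Apply Proposition 6.6 to the families $\pi$ whose cells lie in $B$ or in $B^c$.

For necessity, Theorem 3.1 gives $T_1+\Delta<\infty$. Thus $B=\{d\lambda/d\mu>2\}$ has finite $\lambda$-measure, and the contribution of $B^c$ to $T_\alpha$ is finite. Partition $B$ into finitely many cells, and retain each point in $B$ with probability $1/2$.

Consider the event that exactly one point is retained and that it lies in cell $z$. Under $P$ its probability is $\frac12\lambda_zG^z(\frac12\mathbf1)$, which by Jensen's inequality is at least $\lambda_z2^{-1-\lambda(B)}$. Under $P_\mu$ its probability is at most $\mu_z/2$. Data processing therefore bounds $\sum_z\lambda_z^\alpha\mu_z^{1-\alpha}$ uniformly over the partitions. Hence $T_\alpha<\infty$. ∎

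*Proof of Theorem 4.1.* The relation $P\ll P_\mu$ clearly forces $\lambda\ll\mu$. The criteria for absolute continuity and singularity now follow from Theorem 3.1 and Section 2.1.

If $\Delta<\infty$, Theorem 3.2(1) shows that $L=dP/dP_\lambda$ has all moments. The multivariate Mecke equation [21, Ch. 4] gives $EL(\cdot+\sum\delta_{x_i})=g_n(\mathbf x)$, so $ED_{\mathbf x}L=c_n(\mathbf x)$ almost everywhere.

The chaos expansion [21, Ch. 18] states that every $L\in L^2(P_\lambda)$ equals $\sum_nI_n(ED^nL)/n!$. The chain rule for densities completes the proof. ∎

## 7 Conclusions

For strongly Rayleigh PPs, the first two moment measures determine the Kullback–Leibler divergence from any Poisson law up to universal factors. They also decide whether each Rényi divergence of finite positive order is finite, provided $\lambda\ll\mu$.

One case is not settled. For $\alpha>1$ the bound $R_\alpha(P\|P_\lambda)\ge c\Psi$ always holds, but a matching upper bound is proved here only with a constant depending on the spectral gap of $A$. Whether $R_\alpha(P\|P_\lambda)\le C_\alpha\Psi$ holds without a gap remains open. No attempt was made to optimise the constants.
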